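\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bng}{B_n\Gamma}
\newcommand{\ucng}{U\mathcal{C}^n\Gamma}
\newcommand{\udng}{U\mathcal{D}^n\Gamma}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[The presentation theorem for graph braid groups]{A short proof of the presentation theorem for graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group $\bng$ of a finite connected graph $\Gamma$ describes the collision-free motions of $n$ unlabeled points on $\Gamma$. Farley and Sabalka used discrete Morse theory to present $\bng$, with relators built from certain words called costs.

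We obtain the same presentation by an elementary induction on configurations, with no appeal to acyclic matchings, collapses, or confluence of rewriting systems. We also replace the eleven cases in the calculation of the costs by one formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite connected graph $\Gamma$ and a natural number $n$, let $\ucng$ be the space whose points are the subsets of $\Gamma$ with exactly $n$ elements. Its fundamental group $\bng$ is called the \emph{$n$-strand braid group of $\Gamma$}.

These groups record the ways in which robots can be shuffled on a network of tracks \cite{Ghrist}, and they govern the exchange of quantum particles on a network of wires \cite{AnMaciazek}. They act geometrically on CAT(0) cube complexes \cite{Abrams}, and they are subgroups of right-angled Artin groups \cite{CrispWiest}.

Many explicit calculations with $\bng$ go back to two papers of Farley and Sabalka. In \cite{FS1} they applied Forman's discrete Morse theory \cite{Forman} to a cubical model of $\ucng$ and singled out its \emph{critical} cells. In \cite[Theorem 4.8]{FS2} they proved the General Presentation Theorem: the critical $1$-cells generate $\bng$, and defining relators are obtained by writing, for each critical $2$-cell, a specified product of four generators and eight \emph{costs}. The papers \cite{KKP,KoPark,AnMaciazek} build on the same Morse theory. Kurlin \cite{Kurlin} and Berlyne \cite{Berlyne} give different, recursive descriptions of $\bng$. We know of no earlier proof of the General Presentation Theorem besides the original one.

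That proof is a short computation resting on three results of \cite{FS1}. First, a certain matching on the cells is acyclic, and its unmatched cells are the critical ones \cite[Section 3]{FS1}. Second, an acyclic matching gives a sequence of collapses, so that redundant $2$-cells can be ignored \cite[Propositions 2.2 and 2.3]{FS1}. Third, the associated rewriting system is terminating and confluent, and computes a presentation \cite[Proposition 2.4 and Theorem 2.5]{FS1}.

The proof given here uses none of the three. We fix one configuration and consider the moves that lower it. Two moves in a maximal tree interfere only when they aim at the same vertex. This fact, together with the six ways of making three disjoint moves, shows that the relations of the critical squares imply those of all squares (Proposition \ref{prop:commute}). The General Presentation Theorem (Theorem \ref{thm:main}) follows at once. We quote only the usual presentation of the fundamental group of a CW complex and the discretization theorem (Theorem \ref{thm:Abrams}), on which \cite{FS2} also relies. Proposition \ref{prop:cost}, which the main theorem does not need, then gives one formula in place of the case analyses of \cite[Propositions 4.11 and 4.13]{FS2}. Notes \ref{note:k} and \ref{note:assumption} discuss two conditions on the maximal tree that are left implicit in those statements.

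The presentation and its vocabulary are due to Farley and Sabalka, as are the recursion \eqref{eq:rec} and its consequence \eqref{eq:arm}. Kim, Ko and Park \cite{KKP} write the recursion as a homomorphism, as we do, and cite Forman for its termination. Studying a complex through the cells that descend from each vertex is the method of Bestvina and Brady \cite{BestvinaBrady}; it was applied to the braid groups of particular graphs in \cite{Appiah}. The use of $3$-cells to discard relators is familiar from rewriting theory (see \cite{Brown}). Our contribution is the local argument of Section \ref{sec:moves} and the uniform treatment of costs.

Section \ref{sec:background} recalls the cubical model and its critical cells. Section \ref{sec:moves} introduces moves and contains the key argument. Section \ref{sec:main} deduces the presentation and computes the costs, and Section \ref{sec:examples} gives two examples. Results of \cite{FS2} are numbered as in the arXiv version.

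\section{Background on Configuration Spaces of Graphs}\label{sec:background}

\subsection{The complex $\udng$}

Throughout, $\Gamma$ is a finite connected graph with at least one edge, and edges are closed. The cube complex $\udng$ has one cell for each set of $n$ pairwise disjoint vertices and edges of $\Gamma$. The dimension of a cell is its number of edges, and one passes to a face by replacing an edge with an endpoint. We call a $0$-cell a \emph{configuration}, and picture it as $n$ points occupying vertices. The complex is connected: by shifting the points on a path one after another, we can trade any occupied vertex for any empty one.

We say that $\Gamma$ is \emph{sufficiently subdivided} for $n$ if it has at least $n$ vertices, any two vertices of degree other than $2$ are at distance at least $n-1$, and every cycle has at least $n+1$ edges. We assume this from now on.

\begin{theorem}\label{thm:Abrams} \cite{Abrams,PrueScrimshaw}
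If $\Gamma$ is sufficiently subdivided for $n$, then $\udng$ is a deformation retract of $\ucng$. In particular, $\bng\cong\pi_1(\udng)$.
\end{theorem}

\subsection{Critical cells}

We use the conventions of \cite{FS2}. Fix a maximal tree $T\subseteq\Gamma$ and a root $\ast$ of degree $1$ in $T$. Edges not in $T$ are \emph{deleted}, and vertices of degree at least $3$ in $T$ are \emph{branch vertices}. Number the vertices $\ast=0,1,2,\ldots$ in the order of first visit in a depth-first traversal of $T$. Each edge $e$ of $\Gamma$ is directed from its larger endpoint $\iota e$ to its smaller endpoint $\tau e$. For $v\neq\ast$, the edge of $T$ from $v$ to its parent is $e(v)$.

\begin{definition}\label{def:critical}
Let $\sigma$ be a cell of $\udng$.
\begin{enumerate}
\item A vertex $v\in\sigma$ is \emph{unblocked} if $v\neq\ast$ and $e(v)$ meets no other member of $\sigma$. Otherwise it is \emph{blocked}.
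\item An edge $e\in\sigma$ is \emph{order-respecting} if $e\subseteq T$ and no vertex $v\in\sigma$ with $v<\iota e$ is a child of $\tau e$.
\item The cell $\sigma$ is \emph{critical} if it has no unblocked vertex and no order-respecting edge.
\end{enumerate}
A $1$-cell with edge $e$ is \emph{collapsible} if $e$ is order-respecting and $\iota e$ is smaller than every unblocked vertex. A $1$-cell that is neither critical nor collapsible is \emph{redundant}. We write $\Sigma$ for the set of critical $1$-cells.
\end{definition}

For us these terms are only names; we assume no theorem about them.

\section{Moves and Rewriting}\label{sec:moves}

\subsection{The moves at a configuration}

The \emph{height} of a configuration $S$ is the sum of its vertices. A \emph{move} at $S$ is an edge $a$ of $\Gamma$ with $\iota a\in S$ and $\tau a\notin S$. It leads to the configuration $Sa=(S-\{\iota a\})\cup\{\tau a\}$, which has smaller height. Any move at $S$ disjoint from $a$ is still a move at $Sa$.

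A cell of $\udng$ is determined by its highest corner $S$ and its edges $a_1,\ldots,a_d$, which can be any pairwise disjoint moves at $S$. We denote it by $(S;a_1,\ldots,a_d)$. Thus the $1$-cell $(S;a)$ runs from $S$ to $Sa$, and a square has the boundary word
\begin{equation}\label{eq:boundary}
\partial(S;a,b)=(S;b)\,(Sb;a)\,(Sa;b)^{-1}\,(S;a)^{-1}.
\end{equation}

Fix $S$. A move contained in $T$ is a \emph{tree move}, and we order the tree moves by their initial vertices. Let $m$ be the least tree move, if there is one. For any move $a$, let
$$N(a)=\{\text{tree moves at $S$ disjoint from $a$}\},$$
and let $\mu(a)$ be the least member of $N(a)$ when $N(a)\neq\emptyset$. Directly from Definition \ref{def:critical}, the unblocked vertices of $(S;a_1,\ldots,a_d)$ are the initial vertices of the tree moves disjoint from all the $a_i$.

\begin{lemma}\label{lemma:moves}
(Moves lemma) Let $S$ be a configuration.
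\begin{enumerate}
\item Two tree moves $a,b$ meet if and only if $\tau a=\tau b$. In that case $N(a)=N(b)$.
\item The $1$-cell $(S;a)$ is collapsible if and only if $a=m$. For $a\neq m$, it is critical if $N(a)=\emptyset$, and redundant otherwise.
\item If $a,b$ are disjoint moves with $N(a)\cap N(b)=\emptyset$, then $(S;a,b)$ is critical, or $a=\mu(b)$, or $b=\mu(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Distinct edges of $T$ have distinct initial vertices. Initial vertices of moves are occupied, and terminal vertices are not.

(2) Suppose $a\subseteq T$. Then $a$ is order-respecting exactly when no smaller tree move meets it, and $\iota a$ precedes the unblocked vertices exactly when no smaller tree move is disjoint from it. This proves the first claim. The second follows, since a $1$-cell without unblocked vertices is either critical or collapsible.

(3) The square has no unblocked vertex. If it is not critical, then one of its edges, say $a$, is order-respecting. Any other $t\in N(b)$ meets $a$, so $\iota t$ is a vertex of the square and a child of $\tau a$. Hence $t>a$, and $a=\mu(b)$.
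\end{proof}

The following example shows the plan of the proof.

\begin{example}
Let $n=4$, and let $\Gamma=T$ be the tripod with legs $0,1,2,3$ and $3,4,5,6$ and $3,7,8,9$. Write $\bar v$ for $e(v)$. The moves at $S=\{4,6,7,9\}$ are $m=\bar4$, $\bar6$, $\bar7$ and $\bar9$. Only $\bar4$ and $\bar7$ meet, so five squares have highest corner $S$. We have $\mu(\bar6)=\mu(\bar9)=\bar4$ and $\mu(\bar7)=\bar6$. The three corresponding squares express the $1$-cells $(S;\bar6)$, $(S;\bar9)$, $(S;\bar7)$ in terms of $(S;m)$ and lower $1$-cells. The other two squares impose nothing new. Indeed, $(S;\bar6,\bar9)$ is the last face of the cube $(S;\bar4,\bar6,\bar9)$ to be accounted for, and then $(S;\bar7,\bar9)$ is the last face of $(S;\bar6,\bar7,\bar9)$.
\end{example}

\subsection{The rewriting homomorphism}

We define a homomorphism $M$ from the free group on all $1$-cells to the free group on $\Sigma$. It fixes the critical $1$-cells, sends the collapsible ones to $1$, and is given on the redundant ones by
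\begin{equation}\label{eq:rec}
M(S;a)=M(S;t)\,M(St;a)\,M(Sa;t)^{-1},\qquad t=\mu(a).
\end{equation}
This is a valid recursion. The last two factors are known by induction on height. The first factor is known if we treat the redundant cells $(S;a)$ in three rounds:
\begin{enumerate}
\item[(i)] the moves $a$ disjoint from $m$, for which $\mu(a)=m$;
\item[(ii)] the other tree moves, for which $N(a)=N(m)$, so that $\mu(a)$ is of type (i);
\item[(iii)] the other deleted edges, for which $\mu(a)$ is a tree move.
\end{enumerate}
Equation \eqref{eq:rec} also holds for $a=m$, provided $N(m)\neq\emptyset$. For then $\mu(t)=m$, and the equation is a rearrangement of the one that defines $M(S;t)$.

\begin{note}
The word $M(w)$ is the word called $M^\infty(w)$ in \cite{FS2}. The latter is obtained by applying three rules for as long as possible: cancel freely, erase a collapsible $1$-cell, or replace a redundant $1$-cell $(S;a)$ with the other three sides of $(S;a,\mu(a))$. No rule changes the value of $M$, and a word to which no rule applies is a reduced word in $\Sigma$, which $M$ fixes.
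\end{note}

\subsection{Disjoint moves commute}

Let
$$G=\langle\,\Sigma\mid M(\partial\sigma),\ \sigma\text{ a critical $2$-cell}\,\rangle.$$
Given $S$, apply $M$ to the edge-path that starts at $S$ and makes the moves $a,b,\ldots$ in turn, and let $[ab\cdots]$ be the resulting element of $G$. Disjoint moves $a,b$ \emph{commute at $S$} if $[ab]=[ba]$, that is, if $M(\partial(S;a,b))=1$ in $G$.

\begin{proposition}\label{prop:commute}
(Commuting Moves) At every configuration $S$, any two disjoint moves commute.
\end{proposition}

\begin{proof}
We use induction on the height of $S$, and make four observations.

\smallskip
(A) \emph{A move $a$ commutes with $\mu(a)$.} This is \eqref{eq:rec}.

\smallskip
(B) \emph{Disjoint moves $a,b$ with $N(a)\cap N(b)=\emptyset$ commute.} By Lemma \ref{lemma:moves}(3), this is either a defining relation of $G$ or an instance of (A).

\smallskip
(C) \emph{If $a,b,t$ are pairwise disjoint, and $t$ commutes with $a$ and $b$, then $a$ commutes with $b$.} Indeed,
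$$[abt]=[atb]=[tab]=[tba]=[bta]=[bat].$$
The first, third and fifth equalities hold by induction, applied at $Sa$, $St$ and $Sb$. The other two hold by hypothesis. Now cancel the last factor $M(Sab;t)$.

\smallskip
(D) \emph{If all disjoint pairs in $N(b)$ commute, then $b$ commutes with every $t\in N(b)$.} By (C), the property of commuting with $b$ passes from a member of $N(b)$ to any member disjoint from it. By (A), $\mu(b)$ has this property. By (B), we may assume that some $u\in N(b)$ is disjoint from $t$. Since $\tau t\neq\tau u$, Lemma \ref{lemma:moves}(1) shows that $\mu(b)$ is disjoint from $t$ or from $u$. So the property passes to $t$, either directly or through $u$.

\smallskip
If $S$ has no tree move, then (B) finishes the proof. Otherwise, every member of $N(m)$ commutes with $m$ by (A), so all disjoint pairs in $N(m)$ commute by (C). A tree move $b\notin N(m)$ has $N(b)=N(m)$, so (D) applies to it. Hence any two disjoint tree moves commute, and therefore (D) applies to every move.

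Finally, let $a,b$ be any disjoint moves. If $N(a)\cap N(b)$ is empty, use (B). If it contains a move $t$, then $t$ commutes with both $a$ and $b$, and we use (C).
\end{proof}

\section{Presentations for Graph Braid Groups}\label{sec:main}

\subsection{Flows, costs, and the main theorem}

Let $\sigma=\{\V,e\}=(S;e)$ be a $1$-cell, where $\V$ is its set of $n-1$ vertices. If $\sigma$ has an unblocked vertex, put $t=\mu(e)$ and $r(\sigma)=(St;e)$; that is, move the least unblocked vertex to its parent. Repeating this, we make tree moves $t_1,\ldots,t_l$ and arrive at a cell $r^\infty(\sigma)$ whose vertices are all blocked.

\begin{definition}
(Flow and Cost, \cite[Definition 4.4]{FS2}) Let $x$ be an endpoint of $e$. The \emph{flow} $f(\V;x)$ is the edge-path that starts at $\V\cup\{x\}$ and makes the moves $t_1,\ldots,t_l$. Its \emph{cost} is $c(\V;x)=M(f(\V;x))$. Both depend on $e$, which will be clear from the context.
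\end{definition}

Applying \eqref{eq:rec} $l$ times gives
\begin{equation}\label{eq:arm}
M(\sigma)=c(\V;\iota e)\;M(r^\infty(\sigma))\;c(\V;\tau e)^{-1}.
\end{equation}
Suppose that $e$ is not order-respecting in $\sigma$. Then the same is true in $r^\infty(\sigma)$, because a child of $\tau e$ is blocked by $e$ and never moves. So $r^\infty(\sigma)$ is critical, and $M(\sigma)$ is equal to
\begin{equation}\label{eq:A}
A(\V;e):=c(\V;\iota e)\;r^\infty\{\V,e\}\;c(\V;\tau e)^{-1}.
\end{equation}
Four such words label the arms of the plus sign by which \cite{FS2} displays its relator. We abbreviate $\V\cup\{x\}$ to $\V,x$.

\begin{theorem}\label{thm:main}
(General Presentation Theorem) Let $\Gamma$ be a finite connected graph, sufficiently subdivided for $n$, with any choice of $T$, $\ast$ and numbering. Let $\mathcal R$ contain, for each critical $2$-cell $\{\V,e_1,e_2\}$, the word
\begin{equation}\label{eq:relator}
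A(\V,\iota e_1;e_2)\;A(\V,\tau e_2;e_1)\;A(\V,\tau e_1;e_2)^{-1}\;A(\V,\iota e_2;e_1)^{-1}.
\end{equation}
If there is one critical $0$-cell, then $\bng\cong\langle\Sigma\mid\mathcal R\rangle$. In general, if there are $k$ critical $0$-cells, then $\langle\Sigma\mid\mathcal R\rangle$ is the free product of $\bng$ with a free group of rank $k-1$.
\end{theorem}

\begin{proof}
The edges of a critical $2$-cell $\sigma$ are not order-respecting, and they remain so in the four sides of $\sigma$. By \eqref{eq:boundary} and \eqref{eq:A}, the word \eqref{eq:relator} is $M(\partial\sigma)$. Thus $\langle\Sigma\mid\mathcal R\rangle=G$.

Exactly one collapsible $1$-cell descends from each non-critical configuration, and none from a critical one. The $0$-cells and the collapsible $1$-cells therefore form a forest with $k$ components. Crushing this forest to a single point adds $k-1$ circles to the homotopy type of $\udng$. By Theorem \ref{thm:Abrams}, the free product in the statement is therefore
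$$H=\langle\,\text{all $1$-cells}\mid\text{collapsible $1$-cells, boundaries of all squares}\,\rangle.$$

The equations defining $M$ become relations of $H$ when the letter $M$ is erased. By the same recursion, $M(w)=w$ in $H$ for every word $w$. So the inclusion of $\Sigma$ induces a surjection $G\to H$. By Proposition \ref{prop:commute}, $M$ induces a homomorphism $H\to G$. The composite $G\to H\to G$ fixes $\Sigma$, so $G\cong H$.
\end{proof}

\begin{note}\label{note:k}
The case $k=1$ is \cite[Theorem 4.8]{FS2}. The hypothesis $k=1$ appears there in Theorem 2.2, from which Theorem 4.8 is deduced. It cannot be omitted, since a nontrivial free factor changes the rank of the abelianization.

It is a condition on $T$ and $\ast$, and excludes no $\Gamma$. A critical $0$-cell is a set of $n$ vertices closed under taking parents, so $k=1$ if no branch vertex is smaller than $n-1$. To arrange this, consider an end block of $\Gamma$. Either it contains a non-cut vertex of $\Gamma$ of degree other than $2$, or it is a cycle containing at most one cut vertex. In both cases there is an embedded path $v_0,\ldots,v_{n-1}$ such that $v_0$ is not a cut vertex and $v_1,\ldots,v_{n-2}$ have degree $2$. Removing $v_0,\ldots,v_{n-2}$ leaves a connected graph. Attach the path to a maximal tree of that graph, and put $\ast=v_0$.
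\end{note}

\subsection{A formula for the costs}

The costs in \eqref{eq:relator} have a closed form under the following assumption. It can always be achieved, by cutting each deleted edge into three, adding the outer thirds to $T$, and subdividing $T$.

\begin{assumption}\label{assumption}
The tree $T$ is sufficiently subdivided for $n$, and the endpoints of deleted edges have degree $1$ in $T$.
\end{assumption}

Let $[u,v]$ be the path in $T$ from $u$ to $v$, and let $u\wedge v$ be the largest common ancestor of $u$ and $v$. A vertex counts as its own ancestor and descendant. We say that $v$ is \emph{to the right of} $u$ if $v>u$ and $v$ is not a descendant of $u$. For an edge $t\subseteq T$, let
$$I(t)=\{u\mid\tau t<u<\iota t\}.$$
This set consists of the descendants of those children of $\tau t$ that precede $\iota t$. Hence $[\ast,v]$ contains an edge $t$ with $u\in I(t)$ if and only if $v$ is to the right of $u$. In that case $t$ is unique, and $\tau t=u\wedge v$ is a branch vertex.

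If $x$ is an endpoint of an edge $e$, the \emph{anchor} of $x$ is $\tau e$ when $e\subseteq T$, and is $x$ itself when $e$ is deleted.

Part (1) of the next lemma is \cite[Lemma 4.2(2)]{FS2}, which we prove afresh. Part (3) has a homological analogue in the Special Reduction lemma of \cite{KoPark}.

\begin{lemma}\label{lemma:steps}
(Steps lemma) Suppose that Assumption \ref{assumption} holds, and let $t$ be a tree move at $S$.
\begin{enumerate}
\item If $I(t)$ misses $S$, then $M(S;t)=1$.
\item If $(S;t)$ is a step of a flow $f(\V;x)$ and $I(t)$ meets $S$, then $I(t)$ contains the anchor of $x$.
\item If $I(t)$ meets $S$ and no vertex of $S$ is to the right of $\tau t$, then $r^\infty(S;t)$ is critical and equals $M(S;t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on height, and may assume $t\neq m$. Since $S$ misses $I(t)\cup\{\tau t\}$, we have $\iota m<\tau t$. So $m$ is disjoint from $t$, and is the least tree move at $St$ as well as at $S$. Now \eqref{eq:rec} gives $M(S;t)=M(Sm;t)=1$.

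(2) Let $e$ be the edge defining the flow; it is disjoint from $t$. Let $u$ be the least vertex of $I(t)\cap S$. If $u\neq x$, then $u$ is blocked, since $\iota t$ is the least unblocked vertex. The parent of $u$ is then not $\tau t$, so it lies in $I(t)$, and by the minimality of $u$ it is an endpoint of $e$. This parent has degree at least $2$ in $T$, so $e\subseteq T$. Thus either $e$ is deleted and $x=u\in I(t)$, or $e\subseteq T$ has an endpoint in $I(t)$. In the latter case $\tau e\in I(t)$, because $\tau e\neq\tau t$.

(3) A point in $I(t)$ cannot leave $I(t)$ under $r$, since $t$ is in its way. The least such point in $r^\infty(S;t)$ is blocked, so it is a child of $\tau t$. Hence $r^\infty(S;t)$ is critical. Both flows of $(S;t)$ have anchor $\tau t$, and no point starts to the right of it. By (1) and (2) both costs are trivial, and \eqref{eq:arm} gives the result.
\end{proof}

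We use the vector notation of \cite{FS1}. Let $X$ be a branch vertex. The descendants $v$ of its $i$th smallest child lie in \emph{direction} $d(X,v)=i$. For a set $U$ of proper descendants of $X$, let $\langle U\rangle$ be the vector that counts the members of $U$ in each direction. Suppose that a vector $\vec a$ has entries less than $n$, sum $|\vec a|\leq n$, and $a_i\geq1$. Then $X_i[\vec a]$ denotes the $1$-cell $(S;t)$ in which $t$ joins $X$ to its $i$th child, and $S$ consists of the $a_j$ vertices nearest to $X$ in each direction $j$, together with $0,\ldots,n-|\vec a|-1$.

A vertex $v$ of a cell is \emph{stacked} on an edge $e$ of that cell if the path $[v,\ast]$ runs through vertices of the cell until it reaches $e$.

\begin{proposition}\label{prop:cost}
(Costs) Suppose that Assumption \ref{assumption} holds, and let $\{\V,e_1,e_2\}$ be a critical $2$-cell. For $i=1,2$, let $x_i$ be an endpoint of $e_i$, with anchor $y_i$. Let $K_i$ consist of $x_i$ and, if $e_i\subseteq T$, the vertices stacked on $e_i$. Let $v_1<\cdots<v_s$ be the members of $K_1$ to the right of $y_2$, and let $X=y_1\wedge y_2$. Then
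$$c(\V,x_1;x_2)=\prod_{j=1}^{s}X_{d(X,v_j)}\bigl[\langle K_2\cup\{v_j,\ldots,v_s\}\rangle\bigr],$$
and each factor is a critical $1$-cell. Moreover, $c(\V,x_1;x_2)=1$ or $c(\V,x_2;x_1)=1$.
\end{proposition}

\begin{proof}
Call the vertices $0,\ldots,n-2$ \emph{low}. By Assumption \ref{assumption}, they are proper ancestors of every branch vertex, and are not to the right of any vertex. Also, a deleted edge can block a vertex only at $\ast$. So if at most $n-2$ points are all blocked, by one another, by edges, or at $\ast$, then each of them is low or is stacked on an edge of $T$. In particular, the vertices of $\V$ outside $K_1\cup K_2$ are low. Since $K_i$ consists of descendants of $y_i$, the only points that start to the right of $y_2$ are $v_1,\ldots,v_s$.

By Lemma \ref{lemma:steps}(1) and (2), a step of the flow contributes to the cost only if it takes the point from some $v_j$ across the unique edge $t_j\subseteq[\ast,v_j]$ with $y_2\in I(t_j)$. This settles the case $s=0$, so suppose $s\geq1$. Then $y_1$ is not a descendant of $y_2$. Neither is any $w\in K_1$, because $[y_1,w]$ misses $e_2$.

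We claim that the branch vertex $\tau t_j=v_j\wedge y_2$ is $X$. If not, it lies strictly between $y_1$ and $v_j$. Then $e_1\subseteq T$, and $y_1$ is a branch vertex because $e_1$ is not order-respecting. But $[y_1,v_j]$ has at most $|\V|+1=n-1$ edges, so these two branch vertices are too close for Assumption \ref{assumption}.

The flow moves the points in increasing order of their starting vertices, each as far as it can go. This is because a point can be blocked only by $e_2$, by a smaller point, or at $\ast$, so that once the first few points are all blocked they stay blocked. When the turn of $v_j$ comes, the points of $K_2$ and $v_{j+1},\ldots,v_s$ have not moved. All other points have stopped. They are not descendants of $y_2$, so they are low. Nothing therefore stops the point from $v_j$ before it crosses $t_j$, and at that step no point is to the right of $X$. By Lemma \ref{lemma:steps}(3), the step contributes its image under $r^\infty$, which is the $j$th factor.

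Finally, suppose that both costs are nontrivial. We have seen that neither of $y_1,y_2$ is then a descendant of the other. Each has a descendant to the right of the other, so $y_1>y_2>y_1$, which is absurd.
\end{proof}

\begin{note}\label{note:assumption}
The eleven cases of \cite[Proposition 4.13]{FS2} correspond to the possible positions of $y_1$ and $y_2$. In (1b), (2b), (3a) and (4b), the vertex $y_1$ is to the right of $y_2$, and all of $K_1$ contributes. (In (4b) one must exclude $y_2=\ast$, where the cost is $1$.) In (2a) and (4a), $y_1$ is an ancestor of $y_2$, and the contributing vertices are those in directions greater than $d(y_1,y_2)$; the other factors listed there are collapsible. In the remaining cases, and in those of \cite[Proposition 4.11]{FS2}, we have $s=0$.

Assumption \ref{assumption} states what the proofs of those propositions use. In place of our second condition, \cite[Assumption 4.10]{FS2} asks that the leaves of $T$ have degree at most $2$ in $\Gamma$. Read literally, this is not enough. Let $n=3$, let $T$ have legs $0,1,2$ and $2,3,4$ and $2,5,6,7$, and add deleted edges $e_1$ from $7$ to $2$ and $e_2$ from $4$ to $0$. For the critical cell $\{5,e_1,e_2\}$, one finds $c(5,\tau e_1;\iota e_2)=\{0,3,e(5)\}$, whereas case (1a) would give $1$. Theorem \ref{thm:main} needs neither assumption.
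\end{note}

\section{Two Examples}\label{sec:examples}

We keep Assumption \ref{assumption}, and compare the formula with two calculations in \cite{FS2}.

\begin{example}
Let $n=2$. A critical $2$-cell has no vertices, so its edges are both deleted, and $K_i=\{x_i\}$. The endpoint $x_1$ is to the right of $x_2$ exactly when $x_1>x_2\neq\ast$. In that case
$$c(x_1;x_2)=X_{d(X,x_1)}\bigl[\langle\{x_1,x_2\}\rangle\bigr],\qquad X=x_1\wedge x_2,$$
and otherwise the cost is $1$. This is \cite[Proposition 5.1]{FS2}.
\end{example}

\begin{example}
Let $n=4$, and let $B,C$ be vertices of degree $3$ in $T$ with $d(B,C)=1$. Let $e_1$ and $e_2$ join $B$ and $C$, respectively, to their second children, and let $\V$ consist of their first children. The cell $\{\V,e_1,e_2\}$ is critical, with $y_1=B$ and $y_2=C$. No member of $K_2$ is to the right of $B$, and the only possible member of $K_1$ to the right of $C$ is $\iota e_1$. Hence $c(\V,\iota e_1;x_2)=B_2[2,1]$ for both choices of $x_2$, and the other six costs are trivial. The relator \eqref{eq:relator} is
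$$\bigl(B_2[2,1]\,C_2[1,1]\,B_2[2,1]^{-1}\bigr)\;B_2[3,1]\;C_2[1,1]^{-1}\;B_2[3,1]^{-1}.$$
It says that $C_2[1,1]$ commutes with $B_2[3,1]^{-1}B_2[2,1]$, in agreement with \cite[Example 4.9]{FS2}.
\end{example}

\end{document}
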